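\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ba}{{\boldsymbol\alpha}}
\newcommand{\bb}{{\boldsymbol\beta}}
\newcommand{\bn}{{\boldsymbol n}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Extended $G/K$ characters, or modular properties\\ of non-compact cosets of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the modular S- and T-transformations of the extended characters of the coset $G/K$ at integer level. Here $G$ is any non-compact linear simple Lie group with a discrete series, and $K$ is its maximal compact subgroup. Discrete characters transform into characters of spectrally flowed tempered representations, and this larger family closes. The number of continuous momenta is bounded by the real rank of $G$. The S-matrix is block triangular and we give all of its blocks. They are elementary functions for simply-laced $G$, for $Sp(p,p')$, and in real rank one. For $G=SL(2,\R)$ we recover the formula of Isra\"el, Pakman and Troost.
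\end{abstract}

\section{Introduction}

For compact groups, the Kac--Peterson formula \cite{KP} gives the modular S-matrix of every WZW model, and with it the transformation law of coset branching functions. Much less is known for non-compact groups. The basic example is due to Isra\"el, Pakman and Troost \cite{IPT}. Building on the $N=2$ results of \cite{Miki,ES1}, they summed the $SL(2,\R)/U(1)$ characters at integer level over winding sectors and computed the S-matrix of these extended characters. They found that discrete characters transform into discrete and continuous ones, and they expected similar behaviour in more complicated non-rational theories.

The rank one case has since been studied thoroughly. One knows the transformation of the identity character \cite{FNP} and of the parent $AdS_3$ characters \cite{BN}. One also knows the non-holomorphic modular completions for the supersymmetric coset, at rational \cite{Troost,ES2} and irrational \cite{Sugawara} level. In higher rank, the closest work that we know of is by Bj\"ornsson and Fjelstad \cite{BF}. They gauge the semisimple part of $K$ in a Hermitian group $G$. Their extended characters diverge, and they point out that their modular transformations are formal.

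In this paper we extend the S-matrix of \cite{IPT} to the cosets $G/K$ with $\mathrm{rank}\,G=\mathrm{rank}\,K$, which is the condition for $G$ to have a discrete series. This covers all irreducible non-compact Hermitian and quaternionic symmetric spaces, as well as spaces such as $E_{7(7)}/SU(8)$ and $E_{8(8)}/SO(16)$. Non-holomorphic discrete series are included. The result is equation~(\ref{main}). It expresses the S-transform of a discrete character through convergent integrals of characters of tempered representations, with explicit $\tau$-independent kernels. The same equation gives the S-transform of each of these new characters. The blocks of the S-matrix are labelled by sequences of Cayley transforms of $G$.

Several of our tools come from the theory of mock modular forms. Fourier coefficients of meromorphic Jacobi forms in one variable, taken on a contour that depends on the charge, were treated in \cite{Zwegers,DMZ}. Gaussian smoothing of piecewise constant functions underlies indefinite theta series of any signature \cite{ABMP,Naz}. Completions with a second modular variable, iterated Eichler integrals and higher Mordell integrals appear in \cite{BKM,BKMN,CM}. Higher depth examples in conformal field theory were found in \cite{KW,GMN}. The recursion over Cayley transforms is modelled on the character identities of Schmid and Hecht \cite{HS}.

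These methods do not by themselves show that the characters of a coset close under S. Moreover, the Jacobi form that we need has $\frac12\dim G/K$ polar divisors through the origin, which is $64$ divisors in eight variables for $E_{8(8)}$. One would expect its residues to have multiple poles, and these would put powers of $\tau$ into the transformation law. We show that the zeroes supplied by the ghosts prevent this, and that the iterated residues again generate coset characters.

As in \cite{IPT}, we take the level to be an integer. For non-abelian $K$ it is quantized in any case. Our statements concern chiral characters, and we do not construct the full conformal field theories.

Section~\ref{chars} defines the extended characters and section~\ref{strategy} describes the strategy. In section~\ref{family} we embed each character in a one-parameter family, whose modular properties are found in section~\ref{modfamily}. Section~\ref{decomposed} extracts the S-matrix. The appendices contain a lemma on residues, the identification of the representations, and the comparison with \cite{IPT}.

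\section{The extended characters}
\label{chars}

Let $G$ be a connected non-compact real form of a simply connected complex simple group, with Cartan decomposition $\mathfrak g=\mathfrak k\oplus\mathfrak p$. We assume that $G$ and $K$ have the same rank $r$. A maximal torus of $K$ is then $T=V/L$, where $V\cong\R^r$ and $L$ is the coroot lattice. Let $\Delta$ be the set of roots and $\Delta^+$ a positive system. We put $\epsilon(\alpha)=+1$ for compact roots, $\epsilon(\alpha)=-1$ for non-compact roots, and $N=-\sum_{\alpha\in\Delta^+}\epsilon(\alpha)$.

The current algebra has level $-k$, where $k$ is an integer and $\kappa=k-h^\vee>0$. If $(\,,)$ is the invariant form for which long roots have square length two, we set
\begin{equation}
\ip{x}{y}=\kappa\,(x,y),\qquad |x|^2=\ip{x}{x}.
\end{equation}
We identify weights with vectors in $V$ \emph{using this rescaled form}, which removes $\kappa$ from most formulas. The weight lattice $P$ is dual to $L$. We write $\alpha(x)=\ip{\alpha}{x}$, and $e^\lambda$ is the function $e^{2\pi i\ip{\lambda}{z}}$ of $z\in V\otimes\mathbb C$. Since $2/|\alpha|^2$ equals $\kappa$, $2\kappa$ or $3\kappa$, the coroots satisfy
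\begin{equation}
\alpha^\vee=2\alpha/|\alpha|^2\ \in\ L\cap\Z\alpha. \label{coroot}
\end{equation}
With $q=e^{2\pi i\tau}$, we use the Dedekind function $\eta$ and
\begin{equation}
\delta(u)=e^{-\pi iu}-e^{\pi iu},\qquad
\vartheta(\tau,u)=q^{1/12}\delta(u)\prod_{n\ge1}(1-q^ne^{2\pi iu})(1-q^ne^{-2\pi iu}).
\end{equation}
For integers $m,n$ one has $\vartheta(\tau,u+m+n\tau)=(-1)^{m+n}q^{-n^2/2}e^{-2\pi inu}\vartheta(\tau,u)$. Furthermore $\vartheta(-1/\tau,u/\tau)=-ie^{\pi iu^2/\tau}\vartheta(\tau,u)$.

In the BRST construction of the coset \cite{KS}, one adds to the $G$ currents a ghost system and an auxiliary WZW model for $K$. The level of the latter is the bilinear form
\begin{equation}
B(x,y)=k\,(x,y)-\sum_{\alpha\in\Delta,\ \epsilon(\alpha)=1}\alpha(x)\alpha(y),
\end{equation}
which is even on $L$. We assume $B\ge0$, so that this model exists. The condition is empty for $SL(2,\R)$, and it holds for every $G$ when $k\ge2h^\vee$. The auxiliary model has finitely many characters $\chi_\mu(\tau,z)$. They are holomorphic and invariant under the Weyl group of $K$. For $l,l'\in L$ they obey \cite{KP,PS}
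\begin{align}
\chi_\mu(\tau,z+l+\tau l')&=q^{-B(l',l')/2}e^{-2\pi iB(l',z)}\chi_\mu(\tau,z),\qquad
\chi_\mu(\tau+1,z)=e^{2\pi im_\mu}\chi_\mu(\tau,z),\nonumber\\
\chi_\mu(-1/\tau,z/\tau)&=e^{\pi iB(z,z)/\tau}\sum_{\mu'}S_{\mu\mu'}\chi_{\mu'}(\tau,z),
\end{align}
where $m_\mu$ is the modular anomaly and $S_{\mu\mu'}$ is the unitary Kac--Peterson matrix.

All our characters will be built from the meromorphic function
\begin{equation}
\varphi_\mu(\tau,z)=\eta(\tau)^r\,\chi_\mu(\tau,z)\prod_{\alpha\in\Delta^+}\vartheta(\tau,\alpha(z))^{\epsilon(\alpha)}. \label{phi}
\end{equation}
We have $\sum_{\Delta^+}\alpha(x)^2=h^\vee(x,x)$, and therefore $B(x,x)+\sum_{\Delta^+}\epsilon(\alpha)\alpha(x)^2=|x|^2$. Also $\sum_{\Delta^+}\alpha(l)$ is even for $l\in L$. It follows that
\begin{align}
\varphi_\mu(\tau,z+l+\tau l')&=q^{-|l'|^2/2}e^{-2\pi i\ip{l'}{z}}\varphi_\mu(\tau,z), \label{ell}\\
\varphi_\mu(-1/\tau,z/\tau)&=i^N(-i\tau)^{r/2}e^{\pi i\ip{z}{z}/\tau}\sum_{\mu'}S_{\mu\mu'}\varphi_{\mu'}(\tau,z). \label{mod}
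\end{align}

Let $\pi$ be an admissible representation of $G$ whose infinitesimal character has square $\Omega(\pi)$, measured with $\ip{\,}{}$. Consider the module that the negative current modes generate freely from $\pi$. By the strange formula, its ground states have $L_0-c/24=-\Omega(\pi)/2-\dim\mathfrak g/24$. The current oscillators, the non-zero ghost modes and the auxiliary sector together contribute
\begin{equation}
F_\mu=\chi_\mu\,q^{(\dim\mathfrak k-\dim\mathfrak p)/24}\prod_{n\ge1}\frac{\det_{\mathfrak k}(1-q^n\mathrm{Ad})}{\det_{\mathfrak p}(1-q^n\mathrm{Ad})}
=\varphi_\mu\prod_{\alpha\in\Delta^+}\delta(\alpha(z))^{-\epsilon(\alpha)}.
\end{equation}
The \emph{extended character} is the supertrace over the relative BRST complex:
\begin{equation}
\Lambda_{\pi,\mu}(\tau)=q^{-\Omega(\pi)/2}\,[\pi\otimes F_\mu]^K. \label{ext}
\end{equation}
The bracket counts $K$-invariants at each order in $q$. For $K=U(1)$, the theta function in $\chi_\mu$ performs the sum over winding sectors, and (\ref{ext}) is the definition of \cite{IPT}. In general it performs a signed sum over the affine Weyl group of $K$.

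We also need spectrally flowed modules. Call $v\in V$ a \emph{vertex} if $\Delta_v=\{\alpha\in\Delta:\alpha(v)\in\Z\}$ has rank $r$. After flowing by $v$, the currents with zero modes are those of the Cartan subalgebra and of $\Delta_v$. They generate a group $G_v$, whose compact roots are again given by $\epsilon$, and we take its complexification to be simply connected. Its maximal compact subgroup $K_v$ has maximal torus $T_v=V/L_v$, where $L_v$ is the coroot lattice of $\Delta_v$. For $G=SU(p,p')$ one always has $G_v=G$.

The flow replaces $\chi_\mu$ by $q^{B(v,v)/2}e^{2\pi iB(v,z)}\chi_\mu(\tau,z+\tau v)$. It replaces $\vartheta(\tau,\alpha(z))$ by
\begin{equation}
q^{\frac1{12}+\frac12b(b-1)}\,e^{(b-\frac12)\alpha}\prod_{n\ge0}(1-q^{n+b}e^{\alpha})(1-q^{n+1-b}e^{-\alpha}), \label{twist}
\end{equation}
where $b$ is the fractional part of $\alpha(v)$. Making these replacements in (\ref{phi}) and removing the zero mode factors defines $F^v_\mu$. Thus
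\begin{equation}
q^{|v|^2/2}e^{2\pi i\ip{v}{z}}\varphi_\mu(\tau,z+\tau v)=\pm F_\mu^v(\tau,z)\prod_{\alpha\in\Delta_v^+}\delta(\alpha(z))^{\epsilon(\alpha)}. \label{flow}
\end{equation}
The expression (\ref{twist}) is symmetric under $(\alpha,b)\to(-\alpha,1-b)$, so $F_\mu^v$ is invariant under the Weyl group of $K_v$. Its weights are integral for $L_v$, by (\ref{coroot}) and (\ref{flow}). Hence $F^v_\mu$ is a $q$-series of virtual characters of $K_v$, and this series converges in a complex neighbourhood of $T_v$. For a representation $\pi$ of $G_v$, the extended character is
\begin{equation}
\Lambda^v_{\pi,\mu}(\tau)=q^{-\Omega(\pi)/2}\,[\pi\otimes F^v_\mu]^{K_v}. \label{extflow}
\end{equation}

\subsection*{Discrete representations}

A regular weight $\lambda\in P$ is the Harish-Chandra parameter of a discrete series representation $\pi_\lambda$. Let $\Psi$ be the positive system for which $\lambda$ is dominant, and let $\rho_c,\rho_n$ be the half sums of its compact and non-compact roots. Blattner's formula \cite{HS} states that for any virtual character $F$ of $K$,
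\begin{equation}
[\pi_\lambda\otimes F]^K=\text{constant term of}\quad e^{\lambda+\rho_n-\rho_c}\,F\prod_{\alpha\in\Psi}(1-e^\alpha)^{\epsilon(\alpha)}, \label{blattner}
\end{equation}
where the denominators are expanded in positive powers of $e^\alpha$. The formula also holds for limits of discrete series, where $\lambda$ is $\Psi$-dominant but singular, and for connected linear reductive groups with a compact Cartan subgroup \cite{KV}. A limit of discrete series may be zero.

Suppose that $|\alpha(\lambda)|<1$ for all non-compact roots. For $SL(2,\R)$ this is the bound $\frac12<j<\frac{k-1}2$ of \cite{MO}. The constant term is an integral over $T+\tau y$, with $y$ a small positive multiple of $\lambda$. The bound allows us to move to $y=\lambda$ without meeting a pole, and so
\begin{equation}
\Lambda_{\pi_\lambda,\mu}(\tau)=\Big(\prod_{\alpha\in\Delta^+}\mathrm{sgn}\,\alpha(\lambda)\Big)\,q^{-|\lambda|^2/2}\int_Tdx\ \varphi_\mu(\tau,x+\tau\lambda)\,e^{2\pi i\ip{\lambda}{x+\tau\lambda}}. \label{disc}
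\end{equation}
Integrals over compact groups are always normalized to total mass one.

\subsection*{Continuous representations}

The remaining characters are similar integrals of residues of $\varphi_\mu$. They are indexed by \emph{chains} $\ba=(\alpha_1,\dots,\alpha_d)$, which we define recursively together with a root system $\Delta_\ba$ and signs $\epsilon_\ba$. For the empty chain these are $\Delta$ and $\epsilon$. A chain $\ba$ can be prolonged to a chain $\ba\beta$ by any positive root $\beta\in\Delta_\ba$ with $\epsilon_\ba(\beta)=-1$. We then set
\begin{equation}
\Delta_{\ba\beta}=\Delta_\ba\cap\beta^\perp,\qquad
\epsilon_{\ba\beta}(\gamma)=\begin{cases}-\epsilon_\ba(\gamma)&\text{if }\gamma\pm\beta\in\Delta,\\ \phantom{-}\epsilon_\ba(\gamma)&\text{otherwise.}\end{cases} \label{cayley}
\end{equation}
This is the rule by which the imaginary roots and their compactness change under the Cayley transform in $\beta$ \cite[\S VI.7]{Knapp}. A chain of length $d$ therefore leads to a Cartan subalgebra with $d$ non-compact directions. In particular, $d$ is at most the real rank of $G$. We define
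\begin{equation}
A_\ba=\{x\in V:\alpha_i(x)\in\Z\ \text{for all }i\},\qquad V_\ba=\bigcap_i\alpha_i^\perp,\qquad T_\ba=A_\ba/L.
\end{equation}
The group $T_\ba$ may be disconnected. We write $|T_\ba|$ for its $(r-d)$-dimensional volume in the metric $\ip{\,}{}$, which is its order when $d=r$. The iterated residues are the functions on $A_\ba+\tau A_\ba$ given by $\varphi_\mu^\emptyset=\varphi_\mu$ and
\begin{equation}
\varphi_\mu^{\ba\beta}(\tau,z)=\lim_{\zeta\to0}\,(-2\pi i\zeta)\,\varphi^\ba_\mu(\tau,z+\tfrac12\zeta\beta^\vee). \label{res}
\end{equation}
Their key properties are proved in appendix~\ref{lemma}:

\medskip\noindent\textbf{Lemma.} \emph{On each component of $A_\ba+\tau A_\ba$, the function $\varphi^\ba_\mu$ is a holomorphic function times $\prod_{\beta\in\Delta_\ba^+}\vartheta(\tau,\beta(z))^{\epsilon_\ba(\beta)}$. It is locally integrable for Lebesgue measure on that component.}
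\medskip

For $x,y\in A_\ba$ it is convenient to put $\Phi_\mu^\ba(\tau;x,y)=e^{\pi i\ip{y}{x+\tau y}}\varphi^\ba_\mu(\tau,x+\tau y)$. The residues inherit (\ref{ell}), which now reads
\begin{equation}
\Phi^\ba_\mu(\tau;x+l,y)=e^{\pi i\ip{l}{y}}\Phi^\ba_\mu(\tau;x,y),\qquad
\Phi^\ba_\mu(\tau;x,y+l)=e^{-\pi i\ip{l}{x}}\Phi^\ba_\mu(\tau;x,y). \label{Phiell}
\end{equation}

A \emph{label} for $\ba$ is a pair $a=(\lambda,\xi)\in P\times A_\ba$ with $\xi-\lambda\perp V_\ba$. Thus $\xi$ is the point of the affine space $Y_a=\xi+V_\ba$ that is closest to $\lambda$. The \emph{walls} of $Y_a$ are the hyperplanes $\beta(y)=n$, where $n\in\Z$ and $\beta$ prolongs $\ba$. For $y\in Y_a$ off the walls, define
\begin{align}
c^\ba_{a,\mu}(\tau;y)&=q^{(|\xi-\lambda|^2-|\lambda|^2)/2}\int_{T_\ba}dx\ \varphi^\ba_\mu(\tau,x+\tau y)\,e^{2\pi i\ip{\lambda}{x+\tau y}}\nonumber\\
&=q^{-|y-\xi|^2/2}\int_{T_\ba}dx\ \Phi^\ba_\mu(\tau;x,y)\,e^{2\pi i\ip{\lambda}{x}-\pi i\ip{x}{y}}. \label{coef}
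\end{align}
By the lemma and Cauchy's theorem, this is locally constant in $y$. Let $C^\ba_{a,\mu}(\tau)$ be its average over a small ball in $Y_a$ centred at $\xi$. When $\xi$ is on no wall, this is just the value at $\xi$. Our basic functions are
\begin{equation}
\Lambda^\ba_{a,\mu}(\nu;\tau)=q^{|\nu|^2/2}\,C^\ba_{a,\mu}(\tau),\qquad \nu\in\R^d. \label{basic}
\end{equation}
The second line of (\ref{coef}) and (\ref{Phiell}) show that they are unchanged under
\begin{equation}
(\lambda,\xi)\to(\lambda+\alpha_i,\xi),\qquad(\lambda,\xi)\to(\lambda+l,\xi+l),\quad l\in L. \label{equiv}
\end{equation}
Let $I_\ba$ be the set of labels modulo (\ref{equiv}). It is finite, because $T_\ba$ has finitely many components and $(L\cap V_\ba)+\sum_i\Z\alpha_i$ has finite index in $P$.

For the empty chain we have $\xi=\lambda$ and $I_\emptyset=P/L$, and (\ref{basic}) contains the discrete characters (\ref{disc}) up to sign. In appendix~\ref{tempered} we prove that in general $\Lambda^\ba_{a,\mu}(\nu)$ is, up to sign, a character $\Lambda^v_{\pi,\mu}$ of a \emph{tempered} representation $\pi$. This representation is parabolically induced from a discrete series or a limit of one, and $\nu$ is its continuous momentum. If $\xi$ lies on walls, one obtains instead a finite signed sum of such characters, weighted by solid angles.

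\section{Modular transformations of the extended characters: strategy}
\label{strategy}

The T-transformation is immediate. Under $\tau\to\tau+1$, the function $\varphi_\mu$ and its residues acquire a constant phase. The accompanying shift $x\to x+y$ in (\ref{coef}) preserves the measure on $T_\ba$. Hence
\begin{equation}
\Lambda^\ba_{a,\mu}(\nu;\tau+1)=\exp2\pi i\Big(m_\mu+\frac{\dim\mathfrak k-\dim\mathfrak p}{24}+\frac{|\nu|^2+|\xi-\lambda|^2-|\lambda|^2}{2}\Big)\,\Lambda^\ba_{a,\mu}(\nu;\tau). \label{T}
\end{equation}

The S-transformation is harder, since it exchanges the variable $x$, which is integrated over, with the variable $y$, which is fixed. We therefore average over $y$ as well, with a Gaussian weight that depends on a parameter $s$. At $s=\infty$ the weight is concentrated at $y=\xi$ and we recover the character. The averaged functions transform among themselves by a finite matrix, provided that $s$ is sent to $1/s$. The S-transform of a character is thus determined by the averages at $s=0$. To compute these, we show that the $s$-derivative receives contributions only from the walls, where it produces the averaged characters of longer chains. Integrating from $s=\infty$ to $s=0$ then gives the S-matrix.

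\section{Embedding the characters in a one-parameter family}
\label{family}

In this section $\tau$ is fixed and we omit the index $\mu$. For $\mathrm{Re}\,s>0$ we put $t=s-i\tau$ and
\begin{equation}
\widehat C^\ba_a(\tau,s)=\int_{Y_a}dy\ c^\ba_a(\tau;y)\,\Gamma(y),\qquad \Gamma(y)=t^{(r-d)/2}e^{-\pi t|y-\xi|^2}. \label{hat}
\end{equation}
Fractional powers of numbers in the right half-plane are always principal values.

To control this integral, cut $A_\ba$ by the hyperplanes $\alpha(y)\in\Z$, for all roots $\alpha$ that do not vanish on $V_\ba$. The resulting open \emph{cells} are bounded, and there are finitely many of them modulo $L$. Choose a point in each cell, compatibly with translations by $L$. By (\ref{Phiell}), $|\Phi^\ba(\tau;x,y)|$ is uniformly bounded when $y$ runs over these points. Since $c^\ba_a$ is constant on cells, (\ref{coef}) gives
\begin{equation}
|c^\ba_a(\tau;y)|\le D\exp\big(\pi\,\mathrm{Im}\,\tau\,(|y-\xi|+D)^2\big)
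\end{equation}
for some constant $D$. The integrand of (\ref{hat}) therefore has Gaussian decay. This makes $\widehat C^\ba_a$ holomorphic in $s$ and justifies the integration by parts below.

Near $\xi$, the function $c^\ba_a$ is constant on cones. The integral of $\Gamma$ over such a cone is its normalized solid angle, and the region away from $\xi$ is exponentially suppressed at large real $s$. Therefore
\begin{equation}
\lim_{s\to+\infty}\widehat C^\ba_a(\tau,s)=C^\ba_a(\tau). \label{limit}
\end{equation}

\subsection*{Crossing a wall}

Let $\beta$ prolong $\ba$. Since $\beta(\xi)=\beta(\lambda)$, the signed distance from $\xi$ to the wall $\beta(y)=n$ is $u=(n-\beta(\lambda))/|\beta|$. This wall is the space $Y_{a(\beta,n)}$ that belongs to the following label for $\ba\beta$:
\begin{equation}
a(\beta,n)=(\lambda,\ \xi+u\beta/|\beta|). \label{newlabel}
\end{equation}
Take a generic point $y$ of the wall, and nearby points $y_\pm$ with $\pm(\beta(y_\pm)-n)>0$. In the first line of (\ref{coef}), write $x=x'+\frac12\zeta\beta^\vee$ with $x'\in T_{\ba\beta}$. The integral over $x'$ leaves a function of $\zeta$ with period one. Its only singularities near the real axis are simple poles at the integers. The points $y_+$ and $y_-$ correspond to contours above and below this axis, so their difference is $-2\pi i$ times the residue. Comparing with (\ref{res}), and noting that $|\xi-\lambda|^2$ increases by $u^2$ in (\ref{newlabel}), we find
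\begin{equation}
c^\ba_a(\tau;y_+)-c^\ba_a(\tau;y_-)=q^{-u^2/2}\,c^{\ba\beta}_{a(\beta,n)}(\tau;y). \label{jump}
\end{equation}
Replacing $n$ by $n+2$ adds $\beta^\vee$ to the second entry of (\ref{newlabel}). By (\ref{coroot}) and (\ref{equiv}), the class of $a(\beta,n)$ in $I_{\ba\beta}$ depends only on $n$ modulo two.

\subsection*{Dependence on the parameter}

The Gaussian satisfies $\partial_s\Gamma=\frac1{2t}\,\mathrm{div}\big((y-\xi)\Gamma\big)$. We insert this in (\ref{hat}) and apply the divergence theorem in each cell. On a wall, the component of $(y-\xi)\Gamma$ along $\beta/|\beta|$ is $u\,t^{1/2}e^{-\pi tu^2}$ times the Gaussian of the label $a(\beta,n)$. We then use (\ref{jump}) and $e^{-\pi tu^2}q^{-u^2/2}=e^{-\pi su^2}$, and group the walls by the parity of $n$. The result is
\begin{equation}
\partial_s\widehat C^\ba_a(\tau,s)=-\frac{1}{\sqrt{s-i\tau}}\ \sum_{\beta}\sum_{n=0,1}g^\lambda_{\beta,n}(s)\,\widehat C^{\ba\beta}_{a(\beta,n)}(\tau,s), \label{ode}
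\end{equation}
where $\beta$ runs over the prolongations of $\ba$ and
\begin{align}
g^\lambda_{\beta,n}(s)&=\frac12\sum_{u\in(n-\beta(\lambda)+2\Z)/|\beta|}u\,e^{-\pi su^2}\nonumber\\
&=\frac{|\beta|^2}{4s^{3/2}}\sum_{m\ge1}m\,\sin\big(\pi m(n-\beta(\lambda))\big)\,e^{-\pi m^2|\beta|^2/4s}. \label{g}
\end{align}
The two lines are related by Poisson summation. They show that $g^\lambda_{\beta,n}$ is exponentially small both for $s\to\infty$ and for $s\to0^+$.

We integrate (\ref{ode}) along the positive axis with the boundary condition (\ref{limit}), and substitute the result into itself. This process ends because the length of a chain is bounded. The decay of $g^\lambda_{\beta,n}$ allows us to take the limit $s\to0^+$:
\begin{equation}
\widehat C^\ba_a(\tau,0^+)=\sum_{\bb,\bn}C^{\ba\bb}_{a(\bb,\bn)}(\tau)\int_{0<s_1<\dots<s_e}\ \prod_{i=1}^e\frac{g^\lambda_{\beta_i,n_i}(s_i)\,ds_i}{\sqrt{s_i-i\tau}}. \label{zero}
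\end{equation}
Here $\bb=(\beta_1,\dots,\beta_e)$ runs over all sequences such that $\ba\bb$ is a chain, including the empty sequence, and $\bn\in\{0,1\}^e$. The label $a(\bb,\bn)$ is obtained by applying (\ref{newlabel}) repeatedly.

\section{The modular transformations of the family}
\label{modfamily}

Each residue (\ref{res}) multiplies the right-hand side of (\ref{mod}) by $1/\tau=-i/(-i\tau)$. Taking $z=-y+\tau x$, we obtain
\begin{equation}
\Phi^\ba_\mu(-1/\tau;x,y)=i^{N-d}(-i\tau)^{r/2-d}\sum_{\mu'}S_{\mu\mu'}\Phi^\ba_{\mu'}(\tau;-y,x). \label{Phimod}
\end{equation}
To use this, we write (\ref{hat}) in a form that treats $x$ and $y$ alike. For real $s>0$ and $x,y\in A_\ba$, define the theta function
\begin{equation}
\psi_a(s;x,y)=e^{-\pi i\ip{x}{y}}\sum_{l\in L,\ y-l\in Y_a}e^{2\pi i\ip{\lambda+l}{x}}\,e^{-\pi s|y-\xi-l|^2}.
\end{equation}
By (\ref{Phiell}), the product $\Phi^\ba_\mu\psi_a$ is a function on $T_\ba\times T_\ba$. It is absolutely integrable by the lemma, so the order of integration does not matter. Unfolding the sum over $l$ against the $y$-integral, and using the second line of (\ref{coef}), gives
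\begin{equation}
\widehat C^\ba_{a,\mu}(\tau,s)=(s-i\tau)^{(r-d)/2}\,|T_\ba|\int_{T_\ba\times T_\ba}dx\,dy\ \Phi^\ba_\mu(\tau;x,y)\,\psi_a(s;x,y). \label{sym}
\end{equation}

We transform $\psi_a$ by Poisson summation for the lattice $L$ in the group $A_\ba$. The characters of $T_\ba$ are the $e^{\lambda'}$ with $\lambda'\in P/\sum_i\Z\alpha_i$. Given $x$ and $\lambda'$, let $\xi'$ be the point of $x+V_\ba$ closest to $\lambda'$. Regarded as a function of $l\in A_\ba$, the summand is supported on $l=y-\xi-w$ with $w\in V_\ba$. Its Fourier transform at $\lambda'$ is
\begin{multline}
e^{2\pi i(\ip{\lambda}{x}+\ip{y-\xi}{x-\lambda'})}\int_{V_\ba}dw\ e^{-\pi s|w|^2-2\pi i\ip{w}{x-\lambda'}}\\
=s^{-(r-d)/2}\,e^{2\pi i(\ip{\lambda-\xi}{\xi'}+\ip{\xi}{\lambda'})}\,e^{2\pi i\ip{x-\lambda'}{y}}\,e^{-\pi|x-\xi'|^2/s},
\end{multline}
where we used $\ip{\lambda-\xi}{x}=\ip{\lambda-\xi}{\xi'}$. We sum over $\lambda'$, divide by $|T_\ba|$, and collect the pairs $a'=(\lambda',\xi')$ into their classes under (\ref{equiv}). This yields
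\begin{equation}
\psi_a(s;x,y)=s^{-(r-d)/2}\sum_{a'\in I_\ba}U^\ba_{aa'}\,\psi_{a'}(1/s;-y,x), \label{psimod}
\end{equation}
with the matrix
\begin{equation}
U^\ba_{aa'}=\frac1{|T_\ba|}\exp2\pi i\big(\ip{\lambda}{\xi'}+\ip{\lambda'}{\xi}-\ip{\xi}{\xi'}\big), \label{U}
\end{equation}
which depends only on the classes of $a$ and $a'$.

Now insert (\ref{Phimod}) and (\ref{psimod}) into (\ref{sym}) at $-1/\tau$, and change variables from $(x,y)$ to $(-y,x)$. The prefactors combine by means of $s+i/\tau=s\,(1/s-i\tau)/(-i\tau)$, and we find
\begin{equation}
\widehat C^\ba_{a,\mu}(-1/\tau,s)=i^{N-d}(-i\tau)^{-d/2}\sum_{a',\mu'}U^\ba_{aa'}S_{\mu\mu'}\,\widehat C^\ba_{a',\mu'}(\tau,1/s). \label{hatmod}
\end{equation}
By analytic continuation, this holds for all $s$ with positive real part.

\section{The modular transformations decomposed}
\label{decomposed}

We let $s\to+\infty$ in (\ref{hatmod}). The left-hand side is then given by (\ref{limit}) and the right-hand side by (\ref{zero}). We multiply by $e^{-\pi i|\nu|^2/\tau}$. All explicit dependence on $\tau$ can be traded for continuous momenta, using
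\begin{equation}
(-i\tau)^{-d/2}e^{-\pi i|\nu|^2/\tau}=\int_{\R^d}d\nu'\,e^{2\pi i\nu\cdot\nu'}q^{|\nu'|^2/2},\qquad
\frac1{\sqrt{s-i\tau}}=\int_\R d\nu\ e^{-\pi s\nu^2}q^{\nu^2/2}.
\end{equation}
The integrals converge absolutely and may be reordered. We arrive at the main result: \emph{for every $G$ and $k$ as in section~\ref{chars}, every chain $\ba$ of length $d$, and all $a$, $\mu$ and $\nu\in\R^d$,}
\begin{equation}
\boxed{\ \begin{aligned}
\Lambda^\ba_{a,\mu}(\nu;-1/\tau)={}&i^{N-d}\sum_{a'\in I_\ba}\sum_{\mu'}U^\ba_{aa'}S_{\mu\mu'}\int_{\R^d}d\nu'\,e^{2\pi i\nu\cdot\nu'}\\
&\times\sum_{\bb,\bn}\int_{\R^e}d\nu''\ \mathcal K^{\lambda'}_{\bb,\bn}(\nu'')\ \Lambda^{\ba\bb}_{a'(\bb,\bn),\,\mu'}(\nu',\nu'';\tau).
\end{aligned}\ } \label{main}
\end{equation}
The sum over $\bb,\bn$ is the finite sum in (\ref{zero}), and any representative $(\lambda',\xi')$ of $a'$ may be used. The kernel equals one for $e=0$, and otherwise it is
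\begin{equation}
\mathcal K^{\lambda}_{\bb,\bn}(\nu)=\int_{0<s_1<\dots<s_e}\ \prod_{i=1}^eg^\lambda_{\beta_i,n_i}(s_i)\,e^{-\pi s_i\nu_i^2}\,ds_i. \label{kernel}
\end{equation}
By (\ref{g}) it is smooth and decays exponentially in $\nu$. No principal value prescription is needed.

The S-matrix is block triangular, because a chain can only grow. Each diagonal block is a product of a finite Fourier transform, the Kac--Peterson matrix of $K$, and the Fourier transform in $\nu$. For the empty chain, $U_{\lambda\lambda'}=|P/L|^{-1/2}e^{2\pi i\ip{\lambda}{\lambda'}}$, and (\ref{main}) is the transformation law of the discrete characters (\ref{disc}).

\subsection*{The kernels in closed form}

For $e=1$, insert the second line of (\ref{g}) in (\ref{kernel}) and use $\int_0^\infty b\,s^{-3/2}e^{-\pi b^2/s-\pi s\nu^2}ds=e^{-2\pi b|\nu|}$ for $b>0$. For $\nu\ne0$ this gives
\begin{align}
\mathcal K^\lambda_{\beta,n}(\nu)&=\frac{|\beta|}2\sum_{m\ge1}\sin\big(\pi m(n-\beta(\lambda))\big)\,e^{-\pi m|\beta||\nu|}\nonumber\\
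&=\frac{|\beta|}{4}\,\frac{\sin\pi(n-\beta(\lambda))}{\cosh\pi|\beta|\nu-\cos\pi(n-\beta(\lambda))}. \label{K1}
\end{align}
In real rank one there are no other kernels.

Suppose more generally that the plane spanned by two consecutive members $\beta,\gamma$ of a chain never contains roots other than $\pm\beta,\pm\gamma$. By (\ref{cayley}), exchanging $\beta$ and $\gamma$ then gives another chain. By the lemma, only the two simple and transverse poles of $\beta$ and $\gamma$ pass through a generic point of their intersection. The two residues therefore commute, and $\Lambda^{\ba\bb}_{a(\bb,\bn),\mu}$ does not depend on the order of the pairs $(\beta_i,n_i)$. The sum over orderings removes the restriction $s_1<\dots<s_e$ from (\ref{kernel}). In (\ref{main}) we may thus sum over \emph{unordered} sets $\bb$ and replace
\begin{equation}
\mathcal K^{\lambda}_{\bb,\bn}(\nu)\ \longrightarrow\ \prod_{i=1}^e\frac{|\beta_i|}{4}\,\frac{\sin\pi(n_i-\beta_i(\lambda))}{\cosh\pi|\beta_i|\nu_i-\cos\pi(n_i-\beta_i(\lambda))}. \label{product}
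\end{equation}

The hypothesis holds for every simply-laced $G$. In that case a chain is any sequence of mutually orthogonal positive non-compact roots. For $SU(p,p')$, for example, the S-transform of a discrete character is a sum over the partial matchings of $p$ objects with $p'$ objects. Each matched pair carries one momentum and one factor (\ref{K1}).

The hypothesis also holds for $Sp(p,p')$, whose non-compact roots are $\pm e_i\pm f_j$ in standard coordinates. After a Cayley transform in $e_i\mp f_j$, the root $e_i\pm f_j$ becomes compact, so the members of a chain involve disjoint coordinates. The groups that remain are $Sp(2r,\R)$, $SO(2p,2p'+1)$, $F_{4(4)}$ and $G_{2(2)}$, in real rank at least two. For these we leave the kernels with $e\ge2$ in the form (\ref{kernel}).

\subsection*{Modular completions}

At $s=i\bar\tau$ we have $t=2\,\mathrm{Im}\,\tau$, and $\tau\to-1/\tau$ sends $s$ to $1/s$. By (\ref{hatmod}) and the argument for (\ref{T}), the functions $\widehat C^\ba_{a,\mu}(\tau,i\bar\tau)$ then form a non-holomorphic vector-valued modular form of weight $-d/2$. Equation (\ref{ode}) is their holomorphic anomaly equation. The discrete characters are therefore mixed mock modular forms of weight zero, and their depth is at most the real rank of $G$. For $SU(p,1)$, the depth is at most one for every $p$. Since $U^\emptyset$ and $S$ are unitary, the sum $\sum_{\lambda,\mu}|\widehat C^\emptyset_{\lambda,\mu}(\tau,i\bar\tau)|^2$ is modular invariant.

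\subsection*{Check for $SL(2,\R)/U(1)$}

For $SL(2,\R)$ there is a single non-empty chain. In appendix~\ref{rankone} we carry out the sum over $a'$ in (\ref{main}) and recover the transformation law of \cite{IPT}, with all phases and normalizations. The terms of half weight that appear there at $j'=\frac12$ and $j'=\frac{k-1}2$ are the one-dimensional case of our solid angles.

\section{Conclusions}

We have obtained the S- and T-transformations (\ref{main}) and (\ref{T}) for the extended characters of the equal rank cosets $G/K$. The mixing of discrete and continuous representations found in \cite{IPT} is the first step of a recursion over Cayley transforms. Each step adds one continuous momentum, and the recursion never leaves the tempered representations. The reason is that the ghost zeroes cancel the unwanted poles along root strings, so that every residue has the same form as the function we started from.

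We do not claim that the kernel in (\ref{main}) is unique. The characters are not linearly independent, and in particular they depend on $\nu$ only through $|\nu|^2$. Inserting zero modes of higher spin currents should resolve this degeneracy, which would be a natural first step towards boundary states or a Verlinde formula. It would also be useful to transform the vacuum character, as was done in rank one in \cite{FNP}, and to compare our completions with the torus path integral of the gauged WZW model.

\appendix

\section{Lemma for the iterated residues}
\label{lemma}

\subsection*{The product form}

We argue by induction, starting from (\ref{phi}). Assume the product form for $\ba$, and let $\beta$ prolong $\ba$. The roots of $\Delta_\ba$ lie in $V_\ba$, so only $\pm\beta$ among them vanish on $V_{\ba\beta}$. The pole in (\ref{res}) is therefore at most simple. The residue is a holomorphic function times the product of the remaining theta functions, restricted to $\beta(z)=m+n\tau$.

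Divide $\Delta_\ba\setminus\{\pm\beta\}$ into $\beta$-strings. No string is its own negative, and $\vartheta$ is odd. Up to a sign, we may thus take the product over one string from each opposite pair. Since $\beta$ is non-compact, $\epsilon_\ba$ alternates along every string. On $\beta(z)=m+n\tau$, the functions $\vartheta(\tau,\gamma(z))$ of a given string agree up to nowhere vanishing exponentials.

A string of even length therefore contributes neither zeroes nor poles. A string of odd length has one or three members, and its middle member $\gamma$ is orthogonal to $\beta$. It contributes $\vartheta(\tau,\gamma(z))^{\epsilon_\ba(\gamma)}$ in the first case and $\vartheta(\tau,\gamma(z))^{-\epsilon_\ba(\gamma)}$ in the second. Every root of $\Delta_{\ba\beta}$ is the middle member of its string. This reproduces (\ref{cayley}) and completes the induction.

\subsection*{Integrability}

Fix a point $z_0$, and let $R$ be the closed subsystem of those $\beta\in\Delta_\ba$ with $\beta(z_0)\in\Z+\tau\Z$. For small $w\in V_\ba\otimes\mathbb C$, the product form bounds $|\varphi^\ba_\mu(\tau,z_0+w)|$ by a constant times
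\begin{equation}
f(w)=\prod_{\beta\in R^+}|\beta(w)|^{\epsilon_\ba(\beta)}.
\end{equation}

Let $W$ be an $i$-dimensional subspace spanned by roots of $R$. Then $R\cap W$ is the root system of a real semisimple algebra $\mathfrak k'\oplus\mathfrak p'$ with a compact Cartan subalgebra of dimension $i$. If it has $n_c$ compact and $n_n$ non-compact positive roots, then $\dim\mathfrak k'=i+2n_c$ and $\dim\mathfrak p'=2n_n$. Let $\mathfrak a'$ be maximal abelian in $\mathfrak p'$, with centralizer $\mathfrak m'$ in $\mathfrak k'$. The restricted root decomposition gives $\dim\mathfrak p'-\dim\mathfrak k'=\dim\mathfrak a'-\dim\mathfrak m'\le i$. Hence
\begin{equation}
\sum_{\beta\in R^+\cap W}\epsilon_\ba(\beta)=n_c-n_n\ge-i. \label{count}
\end{equation}

For generic small $w$, choose a basis $\beta_1,\dots,\beta_h$ of the span of $R$ as follows. At each step, $\beta_i\in R$ minimizes $|\beta(w)|$ among the roots outside $W_{i-1}=\mathrm{span}(\beta_1,\dots,\beta_{i-1})$. Put $b_i=|\beta_i(w)|$ and $b_{h+1}=1$, so that $b_1\le\dots\le b_{h+1}$. A root $\beta\in R$ in $W_i\setminus W_{i-1}$ satisfies $b_i\le|\beta(w)|\le Db_i$, where $D$ depends only on $R$. Let $E_i$ be the sum (\ref{count}) for $W=W_i$, and put $E_0=0$. Then, with a constant $D'$ that depends only on $R$,
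\begin{equation}
f(w)\le D'\prod_{i=1}^hb_i^{E_i-E_{i-1}}=D'\prod_{i=1}^h\frac1{b_i}\Big(\frac{b_i}{b_{i+1}}\Big)^{E_i+i}\le\frac{D'}{|\beta_1(w)\cdots\beta_h(w)|}.
\end{equation}
There are finitely many possible bases. For each of them the last expression is locally integrable, because the $\beta_i(w)$ are independent complex coordinates. This proves the lemma.

\section{Identifying the tempered representations}
\label{tempered}

Fix a chain $\ba$, a label $a=(\lambda,\xi)$, and a cell of $Y_a$ whose closure contains $\xi$. We show that for $y$ in this cell,
\begin{equation}
q^{|\nu|^2/2}\,c^\ba_{a,\mu}(\tau;y)=\pm\Lambda^v_{\pi,\mu}(\tau), \label{ident}
\end{equation}
where $\pi$ is a tempered representation of $G_v$ (possibly reducible or zero). The statement of section~\ref{chars} then follows by averaging over the cells around $\xi$.

The cell is a facet of the affine Weyl arrangement, so any corner $v$ of it is a vertex. As $v\in A_\ba$, all $\alpha_i$ belong to $\Delta_v$, and $\ba$ is also a chain for $G_v$ with the same signs. The set
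\begin{equation}
\Psi=\{\beta\in\Delta_\ba\cap\Delta_v:\ \beta(y-v)>0\}
\end{equation}
is a positive system for $\Delta_\ba\cap\Delta_v$. The vector $\xi-v$ is $\Psi$-dominant, because $\xi$ lies in the closure of the cell. Let $\rho_c,\rho_n$ be the compact and non-compact half sums of $\Psi$ with respect to $\epsilon_\ba$.

Move $y$ within the cell until it is close to $v$, and insert (\ref{flow}) into (\ref{coef}). The factor $F^v_\mu$ is holomorphic there, so the residues act only on $\prod\delta^{\epsilon}$. The string argument of appendix~\ref{lemma} applies with $1-e^\gamma$ in place of $\vartheta$. With $H=A_\ba/L_v\subset T_v$, we obtain
\begin{equation}
c^\ba_{a,\mu}(\tau;y)=\pm q^{-|\xi-v|^2/2}\int_Hdx\ \Big(\omega\,F^v_\mu\prod_{\beta\in\Psi}(1-e^\beta)^{\epsilon_\ba(\beta)}\Big)\big(x+\tau(y-v)\big). \label{local}
\end{equation}
Here $\omega$ is a character of $H$, the product of $e^{\lambda-v}$ and the exponentials left over from the factors $\delta$. On the identity component $H_0$ one has $\delta(\gamma+\alpha_i)=\delta(\gamma)$ exactly. The differential of $\omega$ is therefore $\xi-v+\rho_n-\rho_c$.

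Now perform the Cayley transforms of $\ba$ in $G_v$. They produce a Cartan subalgebra $V_\ba\oplus\mathfrak a$ with $\dim\mathfrak a=d$. Let $MA$ be the centralizer of $\mathfrak a$, and let $M_0$ be the identity component of $M$. The group $M_0$ has the compact Cartan subgroup $H_0$ and the roots $\pm\Psi$, graded by $\epsilon_\ba$.

The group $H$ lies in $M\cap K_v$. Indeed, at each stage the root vector of an imaginary root $\gamma$ is a combination of original root vectors, whose roots differ from $\gamma$ by integer combinations of the $\alpha_i$ \cite[Prop.~6.72]{Knapp}. Thus $H$ acts on it by $e^\gamma$. In particular, $H$ fixes the root vectors from which $\mathfrak a$ is built.

Let $Z$ be the subgroup of $H$ on which $e^\beta=1$ for all $\beta\in\Psi$. It centralizes $M_0$. We have $H=H_0Z$, because $H_0$ maps onto the Cartan subgroup of the adjoint group of $M_0$. Hence $M'=M_0Z$ is a subgroup of finite index in $M$.

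Let $\sigma$ be the discrete series of $M_0$, or limit of discrete series, with parameter $\xi-v$ and positive system $\Psi$. Its central character is the restriction of $\omega$, so we can extend it to $M'$ by letting $Z$ act through $\omega$. Averaging over $Z$ and applying (\ref{blattner}) to $M_0$ shows that the integral in (\ref{local}) equals $[\sigma\otimes F^v_\mu]^{K_v\cap M'}$.

Finally, choose a parabolic subgroup $MAN'$, identify $\mathfrak a^*$ isometrically with $\R^d$, and form the unitarily induced representation
\begin{equation}
\pi=\mathrm{Ind}_{M'AN'}^{G_v}\big(\sigma\otimes e^{i\nu}\otimes1\big).
\end{equation}
It is tempered, and its infinitesimal character is $(\xi-v,i\nu)$. Therefore $\Omega(\pi)=|\xi-v|^2-|\nu|^2$. Its restriction to $K_v$ is induced from $K_v\cap M'$, so Frobenius reciprocity gives $[\pi\otimes F^v_\mu]^{K_v}=[\sigma\otimes F^v_\mu]^{K_v\cap M'}$. Together with (\ref{local}) and (\ref{extflow}), this proves (\ref{ident}).

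\section{Computing the rank one S-matrix}
\label{rankone}

In this appendix, $j,r,s$ are the quantum numbers of \cite{IPT}, and $\Lambda_{j,r}$ and $\hat\Lambda_{1/2+is,m}$ are the discrete and continuous characters defined there. For $SL(2,\R)$ we have $N=1$, $\kappa=k-2$ and $|\alpha|^2=2/\kappa$. Write $\lambda=\ell\alpha/2$ with $\ell\in\Z_{2\kappa}$. Then
\begin{equation}
\chi_\mu=\frac1\eta\sum_{m\in\mu+2k\Z}q^{m^2/4k}e^{\pi im\alpha(z)},\qquad
S_{\mu\mu'}=\frac{e^{-\pi i\mu\mu'/k}}{\sqrt{2k}},\qquad
U^\emptyset_{\ell\ell'}=\frac{e^{\pi i\ell\ell'/\kappa}}{\sqrt{2\kappa}}.
\end{equation}
All coefficients (\ref{coef}) vanish unless $\ell+\mu$ is odd. For $\ell=2j-1$, $\mu=-2(j+r)$ and $0<\alpha(y)<1$, we have $c^\emptyset_{\ell,\mu}(\tau;y)=\Lambda_{j,r}$. For odd $\ell+\mu$, the wall $n=0$ gives $\Lambda^\alpha_{\ell(\alpha,0),\mu}(\nu)=\hat\Lambda_{1/2+is,\mu/2}$ with $\nu=|\alpha|s$.

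Equation (\ref{flow}) with $v=\alpha^\vee/2$ sends $\varphi_\mu$ to $-\varphi_{\mu+k}$. The coefficients therefore change sign under
\begin{equation}
(\ell',\mu',y)\to(\ell'-\kappa,\ \mu'+k,\ y-\alpha^\vee/2).
\end{equation}
The product $U_{\ell\ell'}S_{\mu\mu'}$ changes by $(-1)^{\ell+\mu}=-1$ as well, so the terms in (\ref{main}) are equal in pairs. We can restrict to $0\le\ell'<\kappa$ in the discrete part and to $n=0$ in the continuous part, at the cost of a factor two.

The discrete part of $\Lambda_{j,r}(-1/\tau)$ becomes
\begin{equation}
\frac{i}{\sqrt{k(k-2)}}\sum_{2j'=1}^{k-2}\ \sum_{r'\in\Z_k}e^{-\frac{4\pi i}k(j+r)(j'+r')}\,e^{\frac{4\pi i}{k-2}(j-\frac12)(j'-\frac12)}\,C^\emptyset_{2j'-1,\,-2(j'+r')}.
\end{equation}
For $2j'\ge2$ the last factor is $\Lambda_{j',r'}$. For $2j'=1$ the point $\xi$ lies on a wall, and the average of the two sides is $\frac12(\Lambda_{1/2,r'}-\Lambda_{(k-1)/2,r'+1})$.

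For the continuous part, take $0<\ell<\kappa$ and put $X=e^{-2\pi s/\kappa}$. By the first line of (\ref{K1}), this part is
\begin{equation}
\frac1{\sqrt{k(k-2)}}\sum_{\mu'\in\Z_{2k}}e^{\frac{2\pi i}k(j+r)\mu'}\int_0^\infty ds\ w_{\mu'}(s)\,\hat\Lambda_{1/2+is,\mu'/2},
\end{equation}
where
\begin{equation}
w_{\mu'}(s)=\frac1\kappa\sum_{m\ge1}X^m\sum_{\substack{\ell'\in\Z_{2\kappa}\\ \ell'+\mu'\ \mathrm{odd}}}\Big(e^{\pi i\ell'(\ell-m)/\kappa}-e^{\pi i\ell'(\ell+m)/\kappa}\Big).
\end{equation}
The sum over $\ell'$ imposes $m\equiv\pm\ell$ modulo $\kappa$. The two remaining geometric series give
\begin{equation}
w_{\mu'}(s)=\frac{X^\ell+(-1)^{\mu'}X^{\kappa-\ell}}{1+(-1)^{\mu'}X^\kappa}
=\frac{\cosh\pi\big(s\frac{k-4j}{k-2}+\frac{i\mu'}2\big)}{\cosh\pi\big(s+\frac{i\mu'}2\big)}.
\end{equation}
Both parts agree with the main formula of \cite{IPT}.

\end{document}
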